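\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=90pt]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}^{N-1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{Uniqueness of the volume-preserving crystalline mean curvature flow of star-shaped sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The volume-preserving crystalline mean curvature flow contains an unknown forcing term $\lambda(t)$, which is determined only through the volume constraint. Solutions have been constructed by compactness, for convex sets and for certain star-shaped ones. However, the constraint destroys the comparison principle, and uniqueness has, to our knowledge, remained open. We prove that in every dimension, and for every anisotropy with its natural mobility, a set which is star-shaped with respect to a ball has exactly one evolution for as long as it stays uniformly star-shaped. For convex sets the result is global in time and holds for every mobility. Competing solutions only need a multiplier with a continuous primitive. The proof adapts the argument of Calvez and Lam for constrained Hamilton-Jacobi equations.
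\end{abstract}

\section{Introduction}

We consider compact sets $E_t\subset\R^N$, $N\ge2$, which move by anisotropic mean curvature at constant volume:
\begin{equation}\label{eq:VP}
\begin{cases}
V=\psi(\nu)\big(\lambda(t)-\kappa_\phi\big) & \text{on }\partial E_t,\quad t\in(0,T),\smallskip\\
|E_t|=|E_0|, & t\in(0,T).
\end{cases}
\end{equation}
Here $\nu$ is the outer normal and $V$ the normal velocity. The anisotropy $\phi$ and the mobility $\psi$ are arbitrary norms on $\R^N$. The curvature $\kappa_\phi=\dive\nabla\phi(\nu)$ is the first variation of the perimeter
\[
P_\phi(E)=\int_{\partial^*E}\phi(\nu)\,d\cH .
\]
The case of interest is the crystalline one, in which $\phi$ is not differentiable. The choice $\psi=\phi$ is called the natural mobility.

The difficulty lies in the multiplier $\lambda$. Formally it is an average of $\kappa_\phi$, but this formula has no meaning for a general Lipschitz set, and the energy only controls $\lambda$ in $L^2$. We therefore treat its primitive $\Lambda(t)=\int_0^t\lambda$ as the unknown, and the volume constraint as the equation for it.

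\subsection{Motivation and previous works}

Problem \eqref{eq:VP} describes a crystal which relaxes towards its equilibrium shape, the Wulff shape, without exchanging mass with the outside. For smooth convex sets, global existence and convergence were proved by Huisken \cite{Hui} in the isotropic case, and by Andrews \cite{And} for smooth anisotropies. Yazaki \cite{Yaz} studied convex polygons, for which the flow is a system of ordinary differential equations.

When $\lambda$ is \emph{prescribed}, the crystalline flow is well understood. Its level set formulation is well posed in every dimension, by the work of Chambolle, Morini, Novaga and Ponsiglione \cite{CMP,CMNP1,CMNP2}, and of Giga and Po\v z\'ar \cite{GP}. These theories rest on the comparison principle. It fails for \eqref{eq:VP}, because two nested sets have different multipliers.

For the constrained crystalline problem, Bellettini, Caselles, Chambolle and Novaga \cite{BCCN} constructed a global flow from any convex body. Kim, Kwon and Po\v z\'ar \cite{KKP} constructed global flows from non-convex sets with a reflection property that keeps them star-shaped, extending the isotropic result of Kim and Kwon \cite{KK}. These solutions are limits of subsequences of approximations.

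The uniqueness theorems that we know for weak solutions of \eqref{eq:VP} rely on regularity. Laux \cite{Laux} proved weak-strong uniqueness in the isotropic case. Julin and Niinikoski \cite{JN} proved that the isotropic flat flow from a $\mathcal C^{1,1}$ set agrees with the classical solution while the latter exists. For a crystalline anisotropy there is no classical solution to compare with. We are not aware of a uniqueness theorem for the flows of \cite{KKP}, nor of a global one for those of \cite{BCCN}.

Calvez and Lam \cite{CL} solved a problem of the same type in population dynamics: a Hamilton-Jacobi equation whose scalar multiplier is determined by the constraint $\min u(t,\cdot)=0$. Testing each of two solutions on the optimal curves of the other, they obtain two opposite inequalities for weighted time integrals of the difference of the multipliers. After an integration by parts, only the primitive of this difference remains. The weights are bounded below and have small variation on short time intervals, so the primitive must vanish. We follow this strategy.

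\subsection{Assumptions and main result}

Let $\psi^\circ$ be the dual norm of $\psi$, and let $W=\{\psi^\circ\le1\}$. Distances are measured with $\psi^\circ$. We denote by $\cS(r,R)$ the class of compact sets which, after a translation, are contained in $RW$ and are star-shaped with respect to every point of $rW$. These sets have Lipschitz boundary. We make one of the following assumptions:
\begin{description}
\item[(G1):] \quad $\psi=\phi$, and $E_0\in\cS(r,R)$ for some $0<r\le R$.
\item[(G2):] \quad $\psi$ is arbitrary, and $E_0$ is compact and convex, with non-empty interior.
\end{description}
Under (G2), too, $E_0$ belongs to some class $\cS(r,R)$.

Let $d=\dist(\cdot,E_0)-\dist(\cdot,\R^N\setminus E_0)$. The level set equation of the forced flow is
\begin{equation}\label{eq:LS}
\partial_tu=\psi(\nabla u)\big(\dive\nabla\phi(\nabla u)-\Lambda'(t)\big),\qquad u(0,\cdot)=d .
\end{equation}
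We call a norm \emph{smooth} if it is $\mathcal C^\infty$ away from the origin and its square is uniformly convex. For smooth norms and $\Lambda\in\mathcal C^1$, equation \eqref{eq:LS} has a unique viscosity solution. For arbitrary norms and a continuous $\Lambda$ with $\Lambda(0)=0$, we denote by $u^\Lambda$ the limit of these solutions under approximation of $\phi$, $\psi$ and $\Lambda$; see Proposition \ref{prop:forced}. When $\Lambda$ is Lipschitz, this is the level set flow of \cite{CMNP1,CMNP2}.

\begin{definition}\label{def}
A \emph{solution} of \eqref{eq:VP} on $[0,T)$ is a continuous function $\Lambda$, with $\Lambda(0)=0$, such that
\begin{equation}\label{eq:constraint}
(\forall t)\qquad |\{u^\Lambda(t)<0\}|\le|E_0|\le|\{u^\Lambda(t)\le0\}| .
\end{equation}
It is \emph{regular} if $\Lambda\in H^1_{loc}([0,T))$ and, for every $t$, the set $E_t=\{u^\Lambda(t)\le0\}$ has interior $\{u^\Lambda(t)<0\}$ and satisfies the same assumption {\rm(G1)} or {\rm(G2)} as $E_0$. The constants $r,R$ may depend on $t$.
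\end{definition}

This notion of solution is deliberately weak. It allows fattening and requires no energy inequality. It includes every family of sets of constant volume that lies between the minimal and the maximal forced flow, for some forcing term.

\begin{theorem}\label{th:unique}
Assume {\rm(G1)} or {\rm(G2)}. If $\Lambda_1$ is a regular solution of \eqref{eq:VP} on $[0,T)$, and $\Lambda_2$ is any solution on $[0,T)$, then $\Lambda_1=\Lambda_2$.
\end{theorem}

The next result shows that a regular solution always exists.

\begin{theorem}\label{th:exist}
Under {\rm(G1)}, there is a regular solution on an interval $[0,T^*)$, with $T^*\in(0,+\infty]$, such that the following holds: if $T^*<+\infty$, then for any $r,R$ we have $E_t\notin\cS(r,R)$ for all $t$ close to $T^*$. Under {\rm(G2)}, there is a regular solution on $[0,+\infty)$.
\end{theorem}

The link with \cite{CL} can be seen from a formal linearization of the constraint, which reads
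\[
\int_0^tK(t,s)\,(\lambda_2-\lambda_1)(s)\,ds=0 .
\]
Here $K(t,s)$ is the volume gained at time $t$ per unit of parallel displacement applied at time $s$. It decreases in $s$, and $K(t,t)=P_\psi(E_t)$. Its variation is therefore small if a thin layer around $\partial E_0$ gains little volume in a short time. Proposition \ref{prop:layer} proves this, with no control on the second derivatives of $\phi$, and it replaces the $BV$ estimate of \cite{CL}. A comparison with parallel sets replaces the exchange of optimal curves, and no linearization of the limit problem is needed.

\begin{remark}
The main case is {\rm(G1)}. The convex case is easier, because the average curvature is then a ratio of mixed volumes. We do not treat non-convex sets with a general mobility, the evolution after $T^*$, or the convergence of minimizing movements.
\end{remark}

\subsection{Examples}

We first apply the theorems to flows that are known to stay star-shaped.

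\begin{corollary}\label{cor:star}
Assume {\rm(G1)}. Let $\Lambda$ be a solution on $[0,+\infty)$. Suppose that there are $r,R$ such that, for every $t$, some set of $\cS(r,R)$ lies between $\{u^\Lambda(t)<0\}$ and $\{u^\Lambda(t)\le0\}$. Then $\Lambda$ is regular, and it is the only solution.
\end{corollary}

\begin{proof}
By Theorem \ref{th:unique}, $\Lambda$ agrees on $[0,T^*)$ with the solution of Theorem \ref{th:exist}. The only compact set between $E_t$ and its interior is $E_t$ itself, so $E_t\in\cS(r,R)$ for $t<T^*$. Hence $T^*=+\infty$.
\end{proof}

The flows of \cite{KK,KKP} are limits of forced flows whose primitives $\Lambda$ converge locally uniformly, and they stay star-shaped with respect to a fixed ball. Corollary \ref{cor:star} therefore gives their uniqueness, when the anisotropy is a norm and the mobility is the natural one.

The second example concerns the smooth flows of \cite{And}.

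\begin{corollary}\label{cor:convex}
Assume {\rm(G2)}. Then \eqref{eq:VP} has exactly one solution on $[0,+\infty)$. Moreover, let $(\phi_n,\psi_n)$ be smooth norms converging to $(\phi,\psi)$, and let $E^n_t$ be smooth convex global solutions of the corresponding problems, with $E^n_0\to E_0$ in the Hausdorff distance. Then the whole sequence $E_t^n$ converges to $E_t$, for every $t$.
\end{corollary}

\begin{proof}
The first statement combines the two theorems. For the second, note that $\frac d{dt}P_{\phi_n}(E^n_t)=-\int(\lambda_n-\kappa_{\phi_n})^2\psi_n(\nu)\,d\cH$. Convex bodies with volume bounded below and perimeter bounded above lie in a single class $\cS(r,R)$. Inequality \eqref{eq:lambda} below then bounds $\lambda_n$ in $L^2_{loc}$, so the primitives $\Lambda_n$ are locally precompact. Use the signed distance to $E_0^n$ as initial datum in \eqref{eq:LS}. By property (F1) below, every limit of the $\Lambda_n$ satisfies \eqref{eq:constraint}, and so it is the unique solution. The level set functions thus converge along the whole sequence. The sets converge as well, because the solution is regular.
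\end{proof}

\section{Volume of thin layers}

We start with the properties of the forced flow that we need. They are derived in the Appendix.

\begin{proposition}\label{prop:forced}
With each Lipschitz initial datum $u_0$, and each continuous $\Lambda$ with $\Lambda(0)=0$, one can associate a function $u^\Lambda$ with the following properties.
\begin{description}
\item[(F1):] Let $(\phi_n,\psi_n)\to(\phi,\psi)$ be smooth norms, let $\Lambda_n\to\Lambda$ locally uniformly with $\Lambda_n\in\mathcal C^1$, and let $u_{0,n}\to u_0$ uniformly, with bounded Lipschitz constants. Then the corresponding viscosity solutions converge to $u^\Lambda$ locally uniformly.
\item[(F2):] If $\psi(\nabla u_0)\le1$, then
\[
\|u^\Lambda(t)-u_0\|_\infty\le C\sqrt t+\max_{[0,t]}|\Lambda| ,
\]
where $C$ depends only on $N$ and on the equivalence constants of $\phi$ and $\psi$. Moreover, $\psi(\nabla u^\Lambda(t))\le1$, and $u^\Lambda(t)$ is convex if $u_0$ is.
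\item[(F3):] If $\psi(\nabla u_0)\le1$, $D=\Lambda_2-\Lambda_1$ and $\delta\ge\max_{[0,t]}|D|$, then
\[
u^{\Lambda_2}(t,x)\le\delta+\min\big\{u^{\Lambda_1}(t,x+y):\ y\in(\delta+D(t))W\big\}.
\]
\item[(F4):] Let $u_0=d$. Suppose that $E=\{u^\Lambda(s)\le0\}$ lies in some $\cS(r,R)$ and has interior $\{u^\Lambda(s)<0\}$. Then, for $t\ge s$, the sets $\{u^\Lambda(t)<0\}$ and $\{u^\Lambda(t)\le0\}$ are unchanged if the flow is restarted at time $s$ from the signed distance to $E$, with $\Lambda-\Lambda(s)$ in place of $\Lambda$.
\end{description}
\end{proposition}

For the rest of this section, $E_0$ is contained in $RW$ and is star-shaped with respect to $rW$. Constants depend only on $N,\phi,\psi,r,R$. We fix smooth norms $(\phi_n,\psi_n)\to(\phi,\psi)$ with $\psi_n\le\psi$, and with $\phi_n=\psi_n$ under (G1). Let $d_n$ be the mollification of $d$ at scale $1/n$, so that $\psi_n(\nabla d_n)\le1$. Under (G2), both $d$ and $d_n$ are convex. We put $\delta_0=r/4$. On a smooth hypersurface we write
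\[
\kappa=\kappa_{\phi_n},\qquad d\mu=\psi_n(\nu)\,d\cH,\qquad p=\frac{x\cdot\nu}{\psi_n(\nu)} .
\]

\begin{lemma}\label{lem:smooth}
There are $\eta,C,C_1>0$ such that the following holds for all large $n$. Let $\Lambda$ be smooth on $[0,\tau]$, with $\tau+\max|\Lambda|\le\eta$, and let $\lambda=\Lambda'$. Let $u_n$ solve \eqref{eq:LS} with the data $\phi_n,\psi_n,\Lambda,d_n$. Then, for $|\theta|\le\delta_0$ and $t\le\tau$, the sets $F^\theta_t=\{u_n(t)\le\theta\}$ are bounded by smooth radial graphs $\Sigma^\theta_t$, which move with velocity $\psi_n(\nu)(\lambda-\kappa)$. They satisfy
\begin{equation}\label{eq:star}
\frac r6\le p\le\psi_n^\circ(x)\le3R\ \text{ on }\Sigma_t^\theta,\qquad
x\cdot\nabla u_n\ge\frac1C\ \text{ a.e. in }\{|u_n(t)|<\delta_0\}.
\end{equation}
Under {\rm(G1)}, moreover,
\begin{equation}\label{eq:mono}
\frac d{dt}\Big(\partial_\theta|F_t^\theta|+C_1P_{\phi_n}(F_t^\theta)\Big)\le C(1+\lambda^2).
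\end{equation}
\end{lemma}

\begin{proof}
\noindent\textbf{Step \#1: The initial surfaces.}
The set $\{d\le\theta\}$ equals $E_0+\theta W$ for $\theta\ge0$, and $\{x:x+|\theta|W\subset E_0\}$ for $\theta<0$. If $|\theta|\le r/2$, both sets are star-shaped with respect to every $y\in\frac r2W$. Hence $(x-y)\cdot\nabla d\ge0$ a.e. in $\{|d|<r/2\}$. Since $\psi(\nabla d)=1$ a.e., this gives $x\cdot\nabla d\ge r/2$ there. For large $n$, we deduce that
\begin{equation}\label{eq:init}
x\cdot\nabla d_n\ge r/3\quad\text{in }\{|d_n|\le\delta_0\}.
\end{equation}
So each $\Sigma_0^\theta$ is a smooth radial graph, on which $p\ge r/3$.

By (F2), we can choose $\eta$ so that $\|u_n(t)-d\|_\infty\le r/4$ for large $n$. Then $\frac r2W\subset F^\theta_t\subset2RW$, which gives the upper bounds on $p$ and $\psi_n^\circ$ in \eqref{eq:star}.

The radial function of the evolving surface solves a scalar quasilinear parabolic equation on the sphere. For fixed $n$, this equation is uniformly parabolic as long as $p$ stays bounded below. By the H\"older gradient and Schauder estimates \cite{LSU}, the smooth solution persists as long as this is the case. It depends smoothly on $\theta$, and it coincides with the level set $\{u_n(t)=\theta\}$, see \cite{Giga}. It remains to prove the estimates a priori.

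Under (G2), $u_n(t)$ is convex and $u_n(t,0)\le-3r/4$. Hence $p\ge r/2$, and $x\cdot\nabla u_n\ge u_n(t,x)-u_n(t,0)\ge r/2$ in the layer. This proves the lemma in that case. We now assume (G1), and drop the index $n$ from $\phi_n=\psi_n$.

\medskip\noindent\textbf{Step \#2: Geometric identities.}
Let $\xi=\nabla\phi(\nu)$. Since $\xi\cdot\nu=\phi(\nu)$, each vector field along a hypersurface $\Sigma$ has a unique decomposition $f\xi+Y$, with $Y$ tangent. The endomorphism $S=D_\Sigma\xi=D^2\phi(\nu)D_\Sigma\nu$ of the tangent space is the product of a positive definite map and a symmetric one, so its eigenvalues are real. Thus
\begin{equation}\label{eq:Q}
\kappa=\tr S,\qquad Q:=\tr S^2\ge\frac{\kappa^2}{N-1}.
\end{equation}
Let $\dive_\mu$ be the divergence with respect to $\mu$, let $\nabla$ be the tangential gradient, and put $\Delta f=\dive_\mu\big(\phi(\nu)D^2\phi(\nu)\nabla f\big)$.

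A deformation of the embedding $X$ with velocity $f\xi$ gives $\dot\nu=-\phi(\nu)\nabla f$, hence $\dot\xi=-\phi(\nu)D^2\phi(\nu)\nabla f$. Differentiate the relation $d\xi=dX\circ S$, project along $\xi$ onto the tangent space, and take the trace. After adding a reparametrization, we find the classical formulas (see \cite{And}) for the velocity $f\xi+Y$:
\begin{equation}\label{eq:var}
\dot\kappa=-\Delta f-Qf+Y\cdot\nabla\kappa,\qquad \dot{d\mu}=(f\kappa+\dive_\mu Y)\,d\mu .
\end{equation}
For dilations, the velocity is $x=p\xi+Y$, and \eqref{eq:var} becomes
\begin{equation}\label{eq:dil}
\Delta p+Qp=\kappa+Y\cdot\nabla\kappa,\qquad \dive_\mu Y=N-1-p\kappa .
\end{equation}
Integrating the first identity and using the second, we obtain the Minkowski formula
\begin{equation}\label{eq:mink}
\int_\Sigma Qp\,d\mu=\int_\Sigma\kappa^2p\,d\mu-(N-2)\int_\Sigma\kappa\,d\mu .
\end{equation}

We parametrize the flow by $\partial_tX=(\lambda-\kappa)\xi$, so that $\partial_t\nu=\phi(\nu)\nabla\kappa$. For any field $Z=f\xi+Y$ along the flow, differentiation of $f=Z\cdot\nu/\phi(\nu)$ gives
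\[
\partial_tf=\frac{\partial_tZ\cdot\nu}{\phi(\nu)}+Y\cdot\nabla\kappa .
\]
Apply this first to $Z=X$, using \eqref{eq:dil}, and then to $Z=\partial_\theta X$, using \eqref{eq:var}. With $h=\partial_\theta X\cdot\nu/\phi(\nu)$, the result is
\begin{equation}\label{eq:jacobi}
(\partial_t-\Delta-Q)\,p=\lambda-2\kappa,\qquad(\partial_t-\Delta-Q)\,h=0 .
\end{equation}

\medskip\noindent\textbf{Step \#3: Pointwise bounds.}
The support function is a standard barrier for star-shaped flows \cite{Smo}. We correct it by a term that involves $\Lambda$, but not $\lambda$. Put
\[
a=\frac r6,\qquad b=\frac{2(N-1)}a,\qquad k(t)=a+\Lambda(t)-bt,\qquad g=p-k .
\]
After decreasing $\eta$, we have $k\ge a/2$. By \eqref{eq:jacobi} and \eqref{eq:Q},
\[
(\partial_t-\Delta-Q)\,g=b-2\kappa+kQ\ge b-2\kappa+\frac{a\kappa^2}{2(N-1)}\ge0 .
\]
Since $g(0)\ge a$ and $Q\ge0$, the maximum principle gives $g\ge a$. Hence $p\ge r/6$.

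At $t=0$ we have $h=1/\phi(\nabla d_n)$, so $0<h\le9R/r$ by \eqref{eq:init}. Comparison with a multiple of $g$ gives $0<h\le Cg\le3CR$ at all times. In particular the surfaces foliate the layer, and $x\cdot\nabla u_n=p/h$ there. This completes the proof of \eqref{eq:star}.

\medskip\noindent\textbf{Step \#4: Integral bound.}
We have $\partial_\theta|F^\theta_t|=\int h\,d\mu$ and $P_\phi(F_t^\theta)=\mu(\Sigma_t^\theta)$. The latter is bounded, because $\int p\,d\mu=N|F_t^\theta|$. Since $p$ is bounded above and below, \eqref{eq:mink} yields
\[
\int Q\,d\mu\le C\int\kappa^2d\mu+C .
\]
Using \eqref{eq:var}, \eqref{eq:jacobi} and $0<h\le C$, we find
\begin{align*}
\frac d{dt}\int h\,d\mu&=\int\big(Q+\lambda\kappa-\kappa^2\big)h\,d\mu\le C\int\kappa^2d\mu+C(1+\lambda^2),\\
\frac d{dt}P_\phi(F_t^\theta)&=\int(\lambda-\kappa)\kappa\,d\mu\le-\frac12\int\kappa^2d\mu+C\lambda^2 .
\end{align*}
Adding a large multiple of the second inequality to the first proves \eqref{eq:mono}.
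\end{proof}

Two classical facts about the initial set are needed. First, $P_\psi$ is lower semi-continuous in $L^1$, and $|\partial E_0|=0$. Hence there is a function $\omega$, with $\omega(\eps)\to0$ as $\eps\to0$, such that
\begin{equation}\label{eq:lsc}
\{d<-\eps\}\subset A\subset\{d\le2\eps\}\quad\Longrightarrow\quad P_\psi(A)\ge P_\psi(E_0)-\omega(\eps).
\end{equation}
Second, the anisotropic outer Minkowski content of a set with Lipschitz boundary equals its anisotropic perimeter \cite{ACV,CLL}. Applied on both sides of $\partial E_0$, this gives
\begin{equation}\label{eq:content}
|\{|d|\le\delta\}|=2\delta\big(P_\psi(E_0)+o(1)\big)\qquad\text{as }\delta\to0 .
\end{equation}

\begin{proposition}\label{prop:layer}
Assume {\rm(G1)} or {\rm(G2)}, and let $\Lambda\in H^1(0,\tau)$ for some $\tau>0$. Then
\[
\limsup_{t\to0+,\ \delta\to0+}\ \frac{|\{|u^\Lambda(t)|\le\delta\}|}{2\delta}\le P_\psi(E_0).
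\]
\end{proposition}

\begin{proof}
Write $u=u^\Lambda$ and $\lambda=\Lambda'$. Choose smooth functions $\lambda_n\to\lambda$ in $L^2$, and let $u_n$ be the corresponding solutions. Lemma \ref{lem:smooth} applies on a time interval independent of $n$, and $u_n\to u$ by (F1). It is enough to estimate the open layer $\{|u(t)|<\delta\}$, since $\delta$ may be replaced by $\delta+\delta^2$.

\medskip\noindent\textbf{Case (G1).}
Integrate \eqref{eq:mono} in time, and then over $|\theta|\le\delta$. By the coarea formula and $\phi_n(\nabla d_n)\le1$, we have $\int_{-\delta}^\delta P_{\phi_n}(F^\theta_0)\,d\theta\le|\{|d_n|\le\delta\}|$. Therefore
\[
|\{|u_n(t)|<\delta\}|+C_1\int_{-\delta}^\delta P_{\phi_n}(F^\theta_t)\,d\theta
\le(1+C_1)\,|\{|d_n|\le\delta\}|+C\delta\int_0^t(1+\lambda_n^2).
\]
For almost every $\theta$, the sets $F^\theta_t$ converge in $L^1$ to $\{u(t)\le\theta\}$ as $n\to\infty$. Lower semi-continuity and Fatou's lemma give
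\[
|\{|u(t)|<\delta\}|+C_1\int_{-\delta}^\delta P_{\phi}(\{u(t)\le\theta\})\,d\theta
\le(1+C_1)\,|\{|d|\le\delta\}|+C\delta\int_0^t(1+\lambda^2).
\]
Now let $t,\delta\to0$. By (F2) and \eqref{eq:lsc}, the integral on the left is at least $2\delta(P_\phi(E_0)-o(1))$. By \eqref{eq:content}, the right-hand side equals $2\delta(1+C_1)(P_\phi(E_0)+o(1))$. The terms in $C_1P_\phi(E_0)$ cancel, and the claim follows.

\medskip\noindent\textbf{Case (G2).}
For a smooth convex body $F$, the quantity $\int_{\partial F}\kappa\,d\mu$ is the mixed second derivative, at $s=s'=0$, of
\[
\big|F+s\{\phi_n^\circ\le1\}+s'\{\psi_n^\circ\le1\}\big| .
\]
It is thus a positive multiple of a mixed volume, and it is monotone under inclusion \cite{Sch}. The same is true of $P_{\psi_n}(F)$. Since $\frac d{dt}|F_t^\theta|=\lambda_nP_{\psi_n}(F^\theta_t)-\int\kappa\,d\mu$, we obtain
\[
\frac d{dt}\big(|F_t^\delta|-|F_t^{-\delta}|\big)\le|\lambda_n|\,\big(P_{\psi_n}(F_t^\delta)-P_{\psi_n}(F_t^{-\delta})\big).
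\]
The function $u_n(t)$ is convex, with $u_n(t,0)\le-3r/4$. Hence $F^\delta_t\subset(1+4\delta/r)F_t^{-\delta}$ for $\delta\le\delta_0$, and the right-hand side is at most $C\delta|\lambda_n|$. In the limit,
\[
|\{|u(t)|<\delta\}|\le|\{|d|\le\delta\}|+C\delta\int_0^t|\lambda| ,
\]
and we conclude with \eqref{eq:content}.
\end{proof}

\section{Uniqueness of the multiplier (proof of Theorem \ref{th:unique})}

The lower bound that matches Proposition \ref{prop:layer} is elementary.

\begin{lemma}\label{lem:parallel}
Let $A$ be an open or compact set with $\{d<-\eps\}\subset A\subset\{d\le\eps\}$, where $\eps<r$. Then, for $0\le s\le\eps$,
\[
|A+sW|\ge|A|+s\big(P_\psi(E_0)-\omega(\eps)\big).
\]
\end{lemma}

\begin{proof}
Let $\varrho=\dist(\cdot,A)$. Then $\psi(\nabla\varrho)=1$ a.e. in $\{\varrho>0\}$, and $A+sW$ contains the disjoint sets $A$ and $\{0<\varrho<s\}$. By the coarea formula, the second one has volume $\int_0^sP_\psi(\{\varrho\le\sigma\})\,d\sigma$. Each of the sets in this integral satisfies the hypothesis of \eqref{eq:lsc}.
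\end{proof}

\begin{proof}[Proof of Theorem \ref{th:unique}]
Put $D=\Lambda_2-\Lambda_1$, $u_i=u^{\Lambda_i}$ and $m=|E_0|$. Suppose that $D\not\equiv0$.

\medskip\noindent\textbf{Step \#1: Reduction to the initial time.}
Let $t_0<T$ be the largest time such that $D=0$ on $[0,t_0]$. Then $u_1(t_0)=u_2(t_0)$. Since $\Lambda_1$ is regular, (F4) allows us to restart both solutions from $E_{t_0}$, which has volume $m$ and satisfies (G1) or (G2). We may thus assume that
\[
\delta=\delta(\tau):=\max_{[0,\tau]}|D|>0\qquad\text{for every }\tau\in(0,T).
\]
Choose $t=t(\tau)\in(0,\tau]$ with $|D(t)|=\delta$. Below, $o(1)$ refers to the limit $\tau\to0$, in which $t$ and $\delta$ also tend to zero.

\medskip\noindent\textbf{Step \#2: Two opposite inequalities.}
We apply (F3) to the pair $(\Lambda_1,\Lambda_2)$, and then to the pair $(\Lambda_2,\Lambda_1)$. This gives
\begin{align*}
\{u_1(t)<-\delta\}+(\delta+D(t))W&\subset\{u_2(t)<0\},\\
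\{u_2(t)\le0\}+(\delta-D(t))W&\subset\{u_1(t)\le\delta\}.
\end{align*}
By (F2), Lemma \ref{lem:parallel} applies to the left-hand sides with $\eps=o(1)$. The constraint \eqref{eq:constraint} for $\Lambda_2$ then yields
\begin{align}
m-|\{u_1(t)<-\delta\}|&\ge(\delta+D(t))\big(P_\psi(E_0)-o(1)\big),\label{eq:in}\\
|\{u_1(t)\le\delta\}|-m&\ge(\delta-D(t))\big(P_\psi(E_0)-o(1)\big).\label{eq:out}
\end{align}
The same argument, with $\Lambda_1$ in place of $\Lambda_2$ and the same $\delta$, shows that \eqref{eq:in} and \eqref{eq:out} also hold with $D(t)$ replaced by $0$.

\medskip\noindent\textbf{Step \#3: Conclusion.}
If $D(t)=\delta$, we add \eqref{eq:in} to the second version of \eqref{eq:out}. If $D(t)=-\delta$, we add \eqref{eq:out} to the second version of \eqref{eq:in}. In both cases,
\[
|\{|u_1(t)|\le\delta\}|\ge3\delta\big(P_\psi(E_0)-o(1)\big).
\]
By Proposition \ref{prop:layer}, the left-hand side is at most $2\delta(P_\psi(E_0)+o(1))$. Since $\delta>0$ and $P_\psi(E_0)>0$, this is impossible for small $\tau$.
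\end{proof}

\section{Existence of a regular solution (proof of Theorem \ref{th:exist})}

We penalize the constraint, as in \cite{KK}, and keep the notation of Section 2.

\medskip\noindent\textbf{Step \#1: The penalized flow.}
Starting from $E_0^n=\{d_n\le0\}$, we solve
\[
V=\psi_n(\nu)(\lambda_n-\kappa),\qquad\lambda_n(t)=n\big(|E^n_0|-|E^n_t|\big).
\]
The non-local term has order zero, so a smooth solution exists for a short time, by the contraction principle. Let $\Lambda_n=\int_0^t\lambda_n$. As long as $t+\max_{[0,t]}|\Lambda_n|<\eta$, Lemma \ref{lem:smooth} applies, with $E^n_t=F_t^0$. For fixed $n$, the function $\lambda_n$ is then bounded. The H\"older gradient estimate makes it H\"older continuous, and the Schauder estimates allow us to continue the solution.

Direct differentiation gives
\begin{equation}\label{eq:energy}
\frac d{dt}\Big(P_{\phi_n}(E^n_t)+\frac{\lambda_n^2}{2n}\Big)=-\int(\lambda_n-\kappa)^2\,d\mu .
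\end{equation}
The first variations of volume and perimeter under dilations give
\[
\int(\lambda_n-\kappa)\,p\,d\mu=N\lambda_n|E^n_t|-(N-1)P_{\phi_n}(E^n_t).
\]
By \eqref{eq:star}, the function $p$ and the perimeter are bounded above, and the volume is bounded below. Hence
\begin{equation}\label{eq:lambda}
\lambda_n^2\le C+C\int(\lambda_n-\kappa)^2\,d\mu .
\end{equation}
Together, \eqref{eq:energy} and \eqref{eq:lambda} give $\int_0^t\lambda_n^2\le C$, and so $|\Lambda_n(t)|\le C\sqrt t$. The solution therefore exists on $[0,\tau]$, for some $\tau>0$ that depends only on $N,\phi,\psi,r,R$. Moreover, \eqref{eq:energy} implies
\[
\big||E^n_t|-|E^n_0|\big|=|\lambda_n|/n\le Cn^{-1/2}.
\]

\medskip\noindent\textbf{Step \#2: Passage to the limit.}
Along a subsequence, $\Lambda_n$ converges uniformly to some $\Lambda\in H^1(0,\tau)$. By (F1), $u_n\to u=u^\Lambda$ locally uniformly. The sets $\{u_n(t)\le0\}$ are uniformly bounded and their volumes tend to $|E_0|$. Hence \eqref{eq:constraint} holds.

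By \eqref{eq:star}, we have $x\cdot\nabla u\ge1/C$ a.e. in $\{|u(t)|<\delta_0\}$. We also have $\psi(\nabla u)\le1$, and $u(t)\le-\delta_0$ on $\frac r2W$. Thus, for $y$ in a small ball around the origin, $u(t)$ increases at a positive rate along each ray from $y$ while it takes values in $(-\delta_0,\delta_0)$. It follows that $E_t=\{u(t)\le0\}$ is star-shaped with respect to this ball, and that its interior is $\{u(t)<0\}$. Under (G2), it is convex by (F2). So $\Lambda$ is a regular solution.

Under (G2), the convex bodies $E^n_0$ converge to $E_0$, so $P_{\phi_n}(E_0^n)\to P_\phi(E_0)$. By \eqref{eq:energy} and lower semi-continuity,
\begin{equation}\label{eq:perim}
P_\phi(E_t)\le P_\phi(E_0).
\end{equation}

\medskip\noindent\textbf{Step \#3: Continuation.}
By Theorem \ref{th:unique}, any two regular solutions agree on their common interval. Let $[0,T^*)$ be the union of their intervals. If $t<T^*$ and $E_t\in\cS(r,R)$, then Steps \#1 and \#2, together with (F4), extend the solution up to time $t+\tau$, where $\tau$ does not depend on $t$. This proves the statement under (G1).

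Under (G2), convex bodies with volume $|E_0|$ that satisfy \eqref{eq:perim} lie in a single class $\cS(r,R)$. We can therefore iterate the construction with a fixed time step, and $T^*=+\infty$. \qed

\appendix

\section{The forced level set flow (proof of Proposition \ref{prop:forced})}

\noindent\textbf{Step \#1: Smooth norms and piecewise $\mathcal C^1$ primitives.}
In this case \eqref{eq:LS} has a unique viscosity solution for each Lipschitz datum. The comparison principle holds, and the equation is invariant under translations and under non-decreasing Lipschitz changes of the unknown \cite{CGG,GGIS,Giga}. In particular, the bound $\psi(\nabla u)\le1$ is preserved, and the solution depends on $u_0$ in a non-expansive way in $L^\infty$.

We prove (F3) by an inf-convolution with a variable radius, a device also used in \cite{KK,KKP}. After increasing $\delta$ slightly, we may assume that $\rho(s)=\delta+D(s)>0$ on $[0,t]$. Put $u_1=u^{\Lambda_1}$ and
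\[
v(s,x)=\min_{y\in W}u_1(s,x+\rho(s)y).
\]
Let a smooth function $\chi$ touch $v$ from below at $(s_0,x_0)$, where $s_0$ is interior to an interval on which $\Lambda_1$ and $\Lambda_2$ are $\mathcal C^1$. Let $y_0$ attain the minimum, and put $z_0=x_0+\rho(s_0)y_0$. Then
\[
u_1(s,z)\ge\chi(s,z-\rho(s)y)\qquad\text{for }y\in W\text{ and }(s,z,y)\text{ near }(s_0,z_0,y_0),
\]
with equality at $(s_0,z_0,y_0)$.

Varying $y$ shows that $-y_0\cdot\nabla\chi=\psi(\nabla\chi)$ at $(s_0,x_0)$. Fixing $y=y_0$ gives a test function for $u_1$. It has the same spatial derivatives as $\chi$, and its time derivative is $\partial_s\chi+\rho'\psi(\nabla\chi)$. Hence $v$ is a supersolution with the forcing $\Lambda_1'+\rho'=\Lambda_2'$. Since $v(0)\ge u_0-\delta$, the comparison principle gives $u^{\Lambda_2}\le\delta+v$, which is (F3).

Taking $y=0$ in (F3) and rescaling $u$, we obtain
\begin{equation}\label{eq:cont}
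\|u^{\Lambda_1}(t)-u^{\Lambda_2}(t)\|_\infty\le\|\psi(\nabla u_0)\|_\infty\,\max_{[0,t]}|\Lambda_1-\Lambda_2| .
\end{equation}
When $\Lambda=0$ and $\psi\le\beta\phi$, the function $\big(\phi^\circ(x-x_0)^2+2\beta(N-1)t\big)^{1/2}$ is a supersolution, and its opposite is a subsolution. Together with \eqref{eq:cont}, this gives the bound in (F2).

When $\Lambda'$ is constant, convexity is preserved by \cite{GGIS}, because the equation is affine in the Hessian and does not depend on $x$. The general case follows from \eqref{eq:cont}, by approximating $\Lambda$ with piecewise affine functions.

\medskip\noindent\textbf{Step \#2: General data.}
We use the following stability result of \cite{CMNP2}. Fix a uniformly continuous initial datum and a bounded continuous forcing $\lambda(t)$. If smooth norms $(\phi_n,\psi_n)$ converge to the norms $(\phi,\psi)$, then the viscosity solutions converge locally uniformly, and the limit does not depend on the approximating sequence.

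This defines $u^\Lambda$ for $\Lambda\in\mathcal C^1$. Estimate \eqref{eq:cont} is uniform in $n$, and so is the non-expansive dependence on $u_0$. Hence the definition extends by density to continuous $\Lambda$, and (F1) holds. Choosing $\psi_n\le\psi$, we may pass to the limit in (F2) and (F3). The comparison principle and the invariance under changes of the unknown also pass to the limit.

\medskip\noindent\textbf{Step \#3: Restarting.}
Let $u_0=d$. By (F2), $u^\Lambda(t)$ tends to $+\infty$ at infinity. After truncation of large values, the convergence in (F1) is therefore uniform in space, and the semigroup property passes to the limit.

Let $v$ and $w$ be the flows that start, at time $s$, from $u^\Lambda(s)$ and from the signed distance to $E$. These two data have the same sign at every point, and both tend to $+\infty$ at infinity. Given $\eps>0$, there is thus $\eps'>0$ such that $\{v(s)\le\eps'\}\subset\{w(s)\le\eps\}$. Hence
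\[
\min\{(w-\eps)_+,1\}\le\min\{v_+/\eps',1\}
\]
at time $s$, and so at all later times. Letting $\eps\to0$, we get $\{v(t)\le0\}\subset\{w(t)\le0\}$.

Similarly, choose $\eps'$ such that $\{w(s)\le-\eps\}\subset\{v(s)\le-\eps'\}$. The same argument, applied to the negative parts, gives $\{w(t)<0\}\subset\{v(t)<0\}$. Exchanging $v$ and $w$ proves (F4). \qed

\end{document}
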